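\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\hs}{\natural}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wgt}{\operatorname{wt}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Per}{\operatorname{Per}}
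\newcommand{\cPer}{\operatorname{\overline{Per}}}
\newcommand{\bCP}{\overline{CP}}
\newcommand{\bHP}{\overline{HP}}

\title{Co-periodic cyclic homology via the bar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

The periodic cyclic bicomplex of a DG algebra $A$ over a commutative
ring $k$ can be totalized in several ways. Let $CH(A)$ be the mixed
complex formed by two adjacent columns, and let $u$ be a variable of
homological degree $-2$. Laurent series in $u$ with coefficients in
$CH(A)$ compute periodic cyclic homology $HP(A)$. Laurent series in
$u^{-1}$ compute {\em co-periodic cyclic homology} $\bHP(A)$.
D.~Kaledin \cite{ka1} introduced the latter, following a suggestion
of M.~Kontsevich, as a counterpart of the non-completed derived de
Rham cohomology of \cite{bh}. His main results are that $\bHP$ is
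derived Morita-invariant, satisfies localization, and agrees with
$HP$ for smooth bounded DG algebras in positive characteristic. He
also constructs a conjugate spectral sequence. None of this is
formal, since passing to series in $u^{-1}$ does not preserve
quasiisomorphisms.

The proofs in \cite{ka1} go through the cyclic category and its
$p$-fold cover. They require an edgewise subdivision map built from
projective resolutions, a filtered refinement of the subdivision
theorem, a splitting lemma, a theory of tight complexes, and a
separate discussion of the prime $2$ (continued in \cite{ka2}).
Z.~Mao \cite{mao} later described the version with Laurent
polynomials in invariant terms, and deduced its Morita invariance, a
comparison with $HP$, and a conjugate filtration. His approach rests
on topological Hochschild homology and genuine equivariant stable
homotopy theory.

\medskip

This paper gives a proof that only uses the bar resolution $P$. Let
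$Z$ be the $n$-th cyclic tensor power of $P$, with its rotation
$\tau$. Cutting a word into $n$ pieces gives two explicit maps
$\Delta,s:CH(A) \to Z$. For $n=1$ they are the identity and Connes'
operator $B$, and in general they satisfy
$$
ds+sd=(1-\tau)\Delta, \qquad
\Delta B=(1+\tau+\dots+\tau^{n-1})s, \qquad sB=0.
$$
These three identities define a map from the periodic complex of $A$
modulo $n$ to the Tate complex of $Z$. A degree count shows that it
is a homotopy equivalence with homotopies {\em polynomial} in $u$,
so it is an equivalence for all the totalizations at once. This one
computation replaces the machinery listed above. It works for every
$n$ and over every ring. We deduce the following.
\begin{itemize}
\item Over any commutative ring $k$, the derived torsion part
  $\bHP^t$ of $\bHP$ is derived Morita-invariant and sends
  localization sequences to long exact sequences. We have
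  $\bHP^t=\bHP$ if $k$ is {\em admissible}, that is, the product of
  a $\Q$-algebra and a ring annihilated by a positive integer (for
  example, an algebra over a field).
\item If $k \otimes \Q=0$ and $A$ is a smooth bounded DG algebra,
  then $\bHP(A) \cong HP(A)$.
\item If $k$ is annihilated by an odd prime, there is a functorial
  spectral sequence $HH^{(1)}(A)((u^{-1})) \Rightarrow \bHP(A)$.
\end{itemize}
The precise statements are in Subsection~\ref{stat.subs}. They
correspond to Theorems 6.5, 6.6, 6.7, Corollary 6.8 and the conjugate
spectral sequence of Proposition 6.4 in \cite{ka1} (we use the arXiv
text). The latter proposition also contains an auxiliary spectral
sequence starting from cyclic homology; we neither need it nor
reprove it.

Our statements differ from those of \cite{ka1} in one respect, and
the difference is forced. It is asserted there that $\bHP$ is always
torsion, and the theorems are stated for $\bHP$ itself over any
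Noetherian ring. The argument \cite[Corollary 3.9]{ka1} commutes
$-\otimes\Q$ with an infinite product, and the assertion is false.
\begin{itemize}
\item If $k$ is not admissible, for example $k=\Z$ or $k=\Z_p$, there
  is a free DG algebra on two generators, quasiisomorphic to $k$,
  whose co-periodic cyclic homology is not torsion and differs from
  that of $k$.
\end{itemize}
Thus we prove Kaledin's theorems as stated for exactly those rings
for which they are true, and in their torsion form for all rings. No
Noetherian assumption is needed.

\medskip

Several ingredients are borrowed. The plan of passing to $p$-th
tensor powers is Kaledin's. Lemmas~\ref{hmo.le} and \ref{car.le} are
versions of Steenrod's classical arguments, and we follow the form
they take in \cite[Subsection 6.3]{ka1}; see also \cite[Section
2]{pvv}. The use of the class of degree $1$ in the cohomology of
$\Z/p\Z$ in Subsection~\ref{conj.subs} comes from \cite[Section
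5]{ka1}. The closest predecessor of our subdivision statement is the
Gysin comparison of Z.~Chen \cite[Proposition 1.5]{chen}, who also
uses the $p$-fold Hochschild complex and the operator we call $e$.
He works over a field of odd characteristic and obtains, by means of
cyclic objects, a quasiisomorphism of complexes of power series in
$u$. Such a statement does not control series in $u^{-1}$; our
contribution is the explicit map and its polynomial inverse. No
result of these papers is assumed below. Beyond standard homological
algebra, we use Keller's theorem on ordinary Hochschild homology and,
once, a Lazard-type theorem for complexes.

Sections~\ref{filt.sec} and \ref{mix.sec} fix notation.
Section~\ref{cyc.sec} contains the main computation, and
Section~\ref{tool.sec} treats the Tate complexes it produces. The
theorems and the counterexample are in Section~\ref{dg.sec}.
Subsection~\ref{conj.subs} is only needed for the conjugate spectral
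sequence.

\section{Filtrations.}\label{filt.sec}

Complexes are graded homologically, $[-,-]$ is the graded commutator,
and the Koszul sign rule is in force. A commutative square of
complexes is {\em acyclic} if its total complex is. A filtration is
{\em convergent} if it is exhaustive, separated and complete in each
degree. If a convergent filtration has acyclic graded quotients, then
the complex is acyclic, by successive approximation.

Let $C$ be a complex with differential $D$ and an increasing
filtration $F_i$, $i \in \Z$. The {\em $j$-th row} of $C$ is the
complex $E^j=E^j(C)$ with terms $E^j_n=H_n(\gr_{n-j}C)$ and the
connecting differential. These are the rows of the first page of the
spectral sequence. Following Deligne \cite[1.3]{de}, define
subcomplexes
$$
V^jC_n=\{c \in F_{n-j}C_n \mid Dc \in F_{n-j-1}\}, \qquad
W^jC_n=F_{n-j}C_n+D(F_{n-j+1}C_{n+1}).
$$
Then $V^{j+1} \subset W^{j+1} \subset V^j$ and
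$V^j/W^{j+1}=E^j$. The quotient $W^j/V^j$ is acyclic: up to a
boundary, a cycle in it is represented by some $c \in F_{n-j}C_n$
with $Dc \in V^j$, and then $c \in V^j$. So we have natural
quasiisomorphisms
\begin{equation}\label{dec.eq}
V^j/V^{j+1} \longrightarrow E^j \longrightarrow W^j/W^{j+1}.
\end{equation}
Since $F_{n-j-1}C_n \subset V^jC_n \subset F_{n-j}C_n$, the
filtration $V$ is convergent whenever $F$ is.

\begin{lemma}\label{sq.le}
A commutative square of complexes with convergent filtrations is
acyclic if for every $j$, the square of $j$-th rows is acyclic.
\end{lemma}

\begin{proof}
Filter the cone of a filtered map $C \to C'$ by $F_iC' \oplus
F_{i-1}C[1]$. Its rows are the cones of the maps of rows. Doing this
twice gives a convergent filtration on the total complex whose rows
are acyclic. By \eqref{dec.eq}, the corresponding filtration $V$ has
acyclic quotients.
\end{proof}

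\section{Mixed complexes.}\label{mix.sec}

\subsection{Expansions.}

A {\em mixed complex} is a complex $\langle X,d\rangle$ of
$k$-modules with an operator $B$ of degree $1$ such that
$B^2=[d,B]=0$. The differential $D=d+uB$ acts on $X[u]$ and on the
{\em expansions}
$$
\per X=X[u,u^{-1}], \qquad \Per X=X((u)), \qquad \cPer X=X((u^{-1})),
$$
where we take homogeneous series. All three are exact functors, and
the $u$-adic filtration shows that $\Per$ preserves
quasiisomorphisms. We have $\per X=\Per X$ if $X_i=0$ for $i \gg 0$,
and $\per X=\cPer X$ if $X_i=0$ for $i \ll 0$. If $X$ is given as an
increasing union of mixed subcomplexes $X^{\leq l}$, we also have two
{\em restricted expansions}, $\bigcup_l\Per X^{\leq l}$ and
$\bigcup_l\cPer X^{\leq l}$.

Let $\eps$ be a symbol of degree $-1$. For $n \geq 1$, let $X/n$ be
the mixed complex $X \oplus \eps X$ with
$$
D(x+\eps x')=Dx+nux'-\eps Dx'.
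$$
Each expansion of $X/n$ is the cone of multiplication by $nu$ on the
same expansion of $X$. If $nX=0$, then $X/n$ is the direct sum of $X$
and its shift $\eps X$.

\subsection{Cyclic groups.}

Let $Z$ be a complex with an automorphism $\tau$ such that
$\tau^n=1$. Put
$$
N=\sum_{i=0}^{n-1}\tau^i, \qquad N'=\sum_{i=0}^{n-1}(n-1-i)\tau^i,
\qquad\text{so that}\quad N+(1-\tau)N'=n.
$$
Let $K(Z)$ be the mixed complex $Z \oplus \eps Z$ with
$$
D(z+\eps z')=dz+uNz'+\eps\bigl((1-\tau)z-dz'\bigr).
$$
If $Z$ is a single module, $\per K(Z)$ is the usual Tate complex of
$\Z/n\Z$. Define $u$-linear operators by $e(z+\eps z')=\eps z+uN'z'$
and $\partial(z+\eps z')=z'$. Substitution gives
\begin{equation}\label{e.eq}
[D,e]=nu, \qquad e^2=uN', \qquad [D,\partial]=1-\tau.
\end{equation}
In particular, $n$ annihilates the homology of every expansion of
$K(Z)$.

\section{Cyclic homology and subdivision.}\label{cyc.sec}

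\subsection{The bar resolution.}

Let $A$ be a small DG category over $k$ with set of objects $S$; in
this section it need not have identities. Let $k_S$ be the discrete
$k$-linear category on $S$, and let $\wA=k_S \oplus A$ be the result
of adjoining new identities, all denoted by $1$. Tensor products of
morphisms are taken over $k_S$, so that all words below are
composable. For a DG algebra, $k_S=k$.

The normalized bar resolution of the diagonal $\wA$-bimodule is
$$
P=Q \otimes \wA, \qquad
Q=\bigoplus_{m \geq 0}\wA \otimes A[1]^{\otimes m}.
$$
It is spanned by the expressions $a[w]a'$, where $a,a' \in \wA$ and
$w=a_1|\dots|a_m$ is a possibly empty word in $A$. To fix signs, let
$\sigma:A \to A[1]$ be the suspension, $\theta=\sigma^{-1}$, and let
$\pi$ be the product. Then $d$ is the sum of the internal
differential, the operator $\pi(\id \otimes \theta)$ at the left
bracket, $\sigma\pi(\theta \otimes \theta)$ at each bar, and
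$-\pi(\theta \otimes \id)$ at the right bracket.

The bimodule $P$ is a coassociative coalgebra over $\wA$. Its counit
is the augmentation $\eta:P \to \wA$, and its comultiplication is the
chain map
$$
\delta:P \to P \otimes_{\wA} P, \qquad
\delta(a[w]a')=\sum_{w=w_1w_2}a[w_1]1[w_2]a'.
$$
Let $\mu:P \otimes_{\wA} P \to P$ be the bimodule map of degree $1$
that applies $\sigma$ to the middle letter. Thus
$\mu(a[w]a'[w']a'')=\pm a[w|a'|w']a''$ if $a' \in A$, and this is $0$
if $a'=1$. We have
\begin{equation}\label{mu.eq}
[d,\mu]=\eta \otimes \id-\id \otimes \eta.
\end{equation}
Indeed, if $a' \in A$, all the terms cancel except for the product
$aa'$ when $w$ is empty, and minus the product $a'a''$ when $w'$ is
empty. If $a'=1$, the left-hand side consists of $a[ww']a''$ when
$w'$ is not empty, and of minus the same word when $w$ is not empty.
In both cases we get the right-hand side.

\subsection{Cyclic complexes.}

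For a bimodule $M$ over a DG category, let $M_\hs$ be the quotient of
$\bigoplus_{\alpha \in S}M(\alpha,\alpha)$ by graded commutators, and
let
$$
T_n(M)=(M \otimes \dots \otimes M)_\hs,
$$
with $n$ factors and tensor products over that category. We use this
over $\wA$ when $M=P$, and over $k_S$ otherwise. The rotation $\tau$
of $T_n(M)$ moves the last factor to the front.

As a graded module with rotation, $T_n(P)$ is $T_n(Q)$. It is spanned
by the cyclic words $a_1[w_1]a_2[w_2] \dots a_n[w_n]$, where each
$a_i$ either lies in $A$ or equals $1$. The {\em length} of a word is
the number of its letters that lie in $A$, inside or outside the
brackets. Its {\em weight} is the sum of $\deg a+1$ over the same
letters $a$. On $T_n(P)$, we have
\begin{equation}\label{wt.eq}
\deg \leq \wgt \leq \deg+n.
\end{equation}
Call a $k$-linear operator {\em tame} if it increases neither the
length nor the weight. The operators $d$, $\tau$, $\eta$, $\delta$,
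$\mu$ are tame. The words of positive length span a direct summand
$Z^n$ of the complex $T_n(P)$. The symbol $\eps$ and homological
shifts do not affect length or weight, and restricted expansions
always refer to the filtration by length.

The complex $T_1(P)$ is the normalized Hochschild complex of $\wA$.
It carries Connes' operator, given by $B(1[w])=0$ and
$$
B(a[w])=\sum_{w=w_1w_2}\pm 1[w_2|a|w_1], \qquad a \in A.
$$
Its summand $Z^1$ is the mixed complex $CH(A)$ of \cite{ka1}: the
words $a[w]$ and $1[w]$ form the $b$-column and the $b'$-column of
the cyclic bicomplex. Its expansions $\per$, $\Per$, $\cPer$ are
denoted $cp(A)$, $CP(A)$, $\bCP(A)$, and the restricted ones
$CP^f(A)$, $\bCP^f(A)$. On homology, the inclusions give maps
$$
HP(A) \xleftarrow{\ L\ } HP^f(A) \xleftarrow{\ l\ } hp(A)
\xrightarrow{\ r\ } \bHP^f(A) \xrightarrow{\ R\ } \bHP(A).
$$
Sending $1[w]$ to $[w]$ and $a[w]$ to $\eps[a|w]$ identifies the
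quotients of the length filtration:
\begin{equation}\label{gr.eq}
CH(A)^{\leq n}/CH(A)^{\leq n-1} \cong K(T_n(A[1])).
\end{equation}

\begin{defn}
A commutative ring is {\em admissible} if it is the product of a
$\Q$-algebra and a ring annihilated by a positive integer. Either
factor may be zero.
\end{defn}

\begin{lemma}\label{tors.le}
The groups $hp(A)$, $HP^f(A)$ and $\bHP^f(A)$ are torsion. If $k$ is
admissible, so is $\bHP(A)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{gr.eq} and \eqref{e.eq}. For the
second, only the case of a $\Q$-algebra needs an argument. The weight
filtration on $\bCP(A)$ is convergent by \eqref{wt.eq}. Its $m$-th
quotient is the sum over $n$ of the Tate complexes of the modules
$T_n(A[1])_m$, and these are acyclic by \eqref{e.eq}.
\end{proof}

\subsection{Subdivision.}

Fix $n \geq 1$, and write $X=CH(A)$, $Z=Z^n$. Iterating $\delta$
gives chain maps $\Delta_n:T_1(P) \to T_n(P)$. Define tame operators
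$\Delta,s:X \to Z$ by
$$
\Delta=\Delta_n, \qquad
s=(\mu \otimes \id^{\otimes (n-1)})\circ\tau\circ\Delta_{n+1}.
$$
Explicitly, $s(1[w])=0$, and
$$
\begin{aligned}
\Delta(a[w])&=\sum_{w=w_1 \dots w_n}a[w_1]1[w_2] \dots 1[w_n],
&& a \in \wA,\\
s(a[w])&=\sum_{w=w_1 \dots w_{n+1}}\pm 1[w_{n+1}|a|w_1]1[w_2] \dots
1[w_n], && a \in A.
\end{aligned}
$$

\begin{lemma}\label{id.le}
We have $[d,s]=(1-\tau)\Delta$, $\Delta B=Ns$, and $sB=0$.
\end{lemma}

\begin{proof}
Write $\Delta_{n+1}x=\sum x_1 \otimes \dots \otimes x_{n+1}$. By
\eqref{mu.eq}, $[d,s]x$ is the difference of the two elements
obtained from $\sum\pm x_{n+1} \otimes x_1 \otimes \dots \otimes x_n$
by applying $\eta$ to $x_{n+1}$ and to $x_1$. By the counit axiom,
these are $\Delta x$ and $\tau\Delta x$.

Both sides of the second identity vanish on $1[w]$. For $a \in A$,
$\Delta B(a[w])$ is the sum of the words $1[v_1] \dots 1[v_n]$ over
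all rotations of $a|w$ and all ways to cut the rotated word into $n$
pieces $v_1,\dots,v_n$. The terms where the letter $a$ falls in
$v_{i+1}$ add up to $\tau^is(a[w])$. On both sides, the sign is the
Koszul sign of the rotation of $[a|w]$.

The third identity holds because the image of $B$ is spanned by words
$1[w]$.
\end{proof}

Lemma~\ref{id.le} says exactly that
$$
\phi=\Delta+\eps s:X \to K(Z)
$$
is a map of mixed complexes. Since $[D,e]=nu$, we obtain a chain map
$$
\Phi:(X/n)[u] \to K(Z)[u], \qquad
\Phi(x+\eps x')=\phi x+e\phi x',
$$
which is strictly functorial in $A$.

\begin{prop}\label{sub.prop}
The cone of $\Phi$ has a contracting homotopy that is a polynomial in
$u$ with tame coefficients. Consequently, $\Phi$ induces
quasiisomorphisms of all five expansions. This remains true if $X$
and $Z$ are tensored with a $k$-module, or replaced with
corresponding subquotients of the weight filtration.
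\end{prop}

\begin{proof}
We have $(\id \otimes \eta)\delta=\id$, and \eqref{mu.eq} gives
$$
[d,(\id \otimes \mu)(\delta \otimes \id)]
=\id-\delta(\id \otimes \eta).
$$
So $\delta$ is a homotopy equivalence of bimodules with tame inverse
and homotopies. The same then holds for its iterates and for
$\Delta$, and the cone of $\Delta$ has a tame contraction.

Write the cone of $\Phi$ as $C[u]$, with differential
$D=d_0+ud_1$. Since
$$
\Phi(x+\eps x')=\Delta x+\eps(sx+\Delta x')+uN'sx',
$$
the complex $\langle C,d_0\rangle$ is an extension of the cone of
$\Delta$ by its shift. Contracting the two pieces separately gives a
tame operator $h_0$ with $[d_0,h_0]=1+\kappa$, where $\kappa$ is
off-diagonal, so that $\kappa^2=0$. Then $h=h_0(1-\kappa)$ is tame
and $[d_0,h]=1$.

Now $[D,h]=1+u\nu$, where $\nu=[d_1,h]$ raises the degree by $2$ and
does not raise the weight. By \eqref{wt.eq}, degree and weight differ
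by a bounded amount on $C$. Hence $\nu$ is nilpotent. Since $1+u\nu$
commutes with $D$, the polynomial $h(1+u\nu)^{-1}$ is the required
contraction. It acts on all the complexes listed in the statement.
\end{proof}

\section{Computational tools.}\label{tool.sec}

From now on we adopt the standing convention of \cite{ka1}: DG
categories are unital, and their morphism complexes are
$h$-projective complexes of flat $k$-modules.

\subsection{Homotopies.}

\begin{lemma}\label{hmo.le}
If $f_0,f_1:M \to M'$ are homotopic maps of bimodules, then
$T_n(f_0)$ and $T_n(f_1)$ induce the same map on the homology of
$\per K$, of $\Per K$, and of $\cPer K$. If $M=M'=P$, and the maps
and the homotopy increase the number of letters in the brackets by a
bounded amount, then this also holds for the restricted expansions.
\end{lemma}

\begin{proof}
Let $I$ be the cellular chain complex of an interval with ends $v_0$,
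$v_1$, and let $J$ be the kernel of the augmentation $I^{\otimes n}
\to \Z$. The homotopy is a chain map $I \otimes M \to M'$, and it
induces an equivariant chain map $I^{\otimes n} \otimes T_n(M) \to
T_n(M')$. The invariant cycle $v_1^{\otimes n}-v_0^{\otimes n}$ lies
in $J$, so $T_n(f_1)-T_n(f_0)$ factors equivariantly through $J
\otimes T_n(M)$.

The complex $J$ is bounded, acyclic and free over $\Z$. Its canonical
filtration is therefore finite and split over $\Z$, and the quotients
are cones of isomorphisms of $\Z[\Z/n\Z]$-modules. So $J \otimes
T_n(M)$ is a finite extension of equivariantly contractible
complexes, and the expansions of $K(J \otimes T_n(M))$ are acyclic.
For the restricted expansions, apply the same argument to each $J
\otimes T_n(P)^{\leq l}$; by assumption, its image in $T_n(P)$ has
bounded length.
\end{proof}

\subsection{Tensor powers.}

Fix a prime $p$, and write $X=CH(A)$, $Z=Z^p$. Let $M$ be a
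$k$-module with $pM=0$, and let $M^F$ be the same group with $\lambda
\in k$ acting by $\lambda^p$. Put
$$
\Y=\cPer K(Z \otimes_k M),
$$
and let $F_i\Y$ consist of the series that only involve the terms
$Z_m$ of degrees $m \leq pi$. This filtration is convergent.

\begin{lemma}\label{car.le}
For every $j$, there is an isomorphism $E^j(\Y) \cong (X \otimes_k
M^F)[j]$, functorial in $A$. Up to a universal constant in
$\F_p^\times$, the element $x \otimes m$ corresponds to the class of
$x^{\otimes p} \otimes m$ times the monomial $u^t$ or $\eps u^t$ of
the appropriate degree.
\end{lemma}

\begin{proof}
Take a homogeneous $x \in P(\alpha,\alpha)$ and $m \in M$. The
element $x^{\otimes p} \otimes m$ of $T_p(P) \otimes M$ is killed by
$1-\tau$ and by $N$, so it has a class in Tate homology of either
parity. This class is additive in $x$: the cross terms of
$(x+y)^{\otimes p}$ lie in the image of $N$, and $N=(1-\tau)^{p-1}$
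modulo $p$. The class only depends on the image of $x$ in $P_\hs$,
since $(ya)^{\otimes p}=(-1)^{\deg a\deg y}(ay)^{\otimes p}$ in
$T_p(P)$ modulo $p$. We obtain a map from $X_i \otimes M^F$ to each
Tate homology group of $Z_{pi} \otimes M$.

We claim that this map is bijective, and that the Tate homology of
$Z_m \otimes M$ vanishes for $m$ prime to $p$. Both claims only
involve the graded module $Q$ and commute with filtered colimits. By
Lazard's theorem, we may assume that $Q$ has a homogeneous basis.
Then $\tau$ permutes the induced basis of $T_p(Q)$ up to signs. The
free orbits contribute nothing. The remaining basis elements are the
$p$-th powers of the basis elements of $T_1(Q)$, and each contributes
one copy of $M$. This proves the claim. Filtering $\gr_i\Y$ by the
degree in $Z$, we conclude that every homology group of $\gr_i\Y$ is
$X_i \otimes M^F$.

It remains to find the differential. Let $U$ be the complex with
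basis $\xi$, $d\xi$ over $\F_p$, where $\deg\xi=i$. The complex
$\cPer K(U^{\otimes p})$ is acyclic, since $U^{\otimes p}$ is bounded
and acyclic. Filter it in the same way as $\Y$. By the computation
above, its $j$-th row has two non-zero terms, spanned by the classes
of $\xi^{\otimes p}$ and $(d\xi)^{\otimes p}$. So the differential
must send the first class to $c_{ij}$ times the second, with $c_{ij}
\in \F_p^\times$. For $x \in P(\alpha,\alpha)_i$, substituting $x$
for $\xi$ and tensoring with $m$ gives an equivariant chain map
$U^{\otimes p} \to T_p(P) \otimes M$. Hence the differential of
$E^j(\Y)$ is $c_{ij}\,d \otimes \id$ on $X_i \otimes M^F$. Rescaling
the terms removes the constants.
\end{proof}

\subsection{Conjugate filtration.}\label{conj.subs}

Assume that $pk=0$ for an odd prime $p$, and take $M=k$. Then
$X^{(1)}=X \otimes_k k^F$ is the Frobenius twist of $X$. Put
$\X=\bCP(A)$, and let $F_i\X$ consist of the series whose
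coefficients have weight at most $pi$. This filtration is
convergent. As in \cite[Section 2]{ka2}, the {\em conjugate
filtration} consists of the subcomplexes $V^j\X$ with $j$ odd.

\begin{prop}\label{conj.prop}
For odd $j$, the quotient $V^j\X/V^{j+2}\X$ is functorially
quasiisomorphic to $X^{(1)}[j+1]$.
\end{prop}

\begin{proof}
The map $\phi:\X \to \Y$ is filtered by \eqref{wt.eq}. The operator
$e$ on $\Y$ is filtered and anticommutes with $D$. In
Lemma~\ref{car.le}, the monomials $u^t$ occur in the even rows and
$\eps u^t$ in the odd ones, and $N'$ acts on $x^{\otimes p}$ by
$p(p-1)/2=0$. Therefore
\begin{equation}\label{star.eq}
e:E^q(\Y) \to E^{q-1}(\Y) \text{ is bijective for even $q$ and zero
for odd $q$.}
\end{equation}
So for odd $j$, the map $\psi=e\phi$ sends $V^j\X$ into the kernel
$W^j\Y$ of the projection $V^{j-1}\Y \to E^{j-1}(\Y)$. It induces a
map
$$
\bar\psi:V^j\X/V^{j+2}\X \to W^j\Y/W^{j+1}\Y
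$$
of degree $-1$. The target is quasiisomorphic to $X^{(1)}[j]$ by
\eqref{dec.eq} and Lemma~\ref{car.le}, so it suffices to prove that
$\bar\psi$ is a quasiisomorphism.

We first reduce to a single step of the weight filtration. For an
interval $J \subset \Z$, possibly infinite, let $\X_J$, $\Y_J$ be the
subquotients formed by the weights $m$ with $\lceil m/p \rceil \in
J$, with the induced filtrations $F$. The rows of $\X_J$ consist of
the terms $H(\gr_i\X)$ with $i \in J$. Since $x \mapsto x^{\otimes
p}$ multiplies weights by $p$, the rows of $\Y_J$ are shifts of the
subquotient of $X^{(1)}$ with weights in $J$. Thus \eqref{star.eq}
still holds and $\bar\psi$ is still defined; let $C_J$ be its cone.
Splitting $J$ into two intervals gives short exact sequences of rows
on both sides. By \eqref{dec.eq}, it gives a long exact sequence for
the homology of the three cones. Moreover, $H_n(C_J)=0$ if $J$ lies
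far enough from $n-j$, since the rows then vanish in the relevant
degrees. So we may assume that $J=\{i\}$.

Write $\X'=\X_{\{i\}}$, $\Y'=\Y_{\{i\}}$ and $H=H(\Y')$. By
Proposition~\ref{sub.prop}, the map $(\phi,\psi):H(\X') \oplus H(\X')
\to H$ is bijective. By \eqref{e.eq}, $\tau$ acts trivially on $H$,
so that $e^2=0$ on $H$. Hence $\psi$ identifies $H(\X')$ with $eH$.

The complex $\X'$ has only one non-zero graded quotient. So $V^j\X'$
is its canonical truncation in degrees $\geq i+j$, and the source of
$\bar\psi$ has the two homology groups $H_{i+j+1}(\X')$ and
$H_{i+j}(\X')$. By \eqref{wt.eq}, the filtration on $\Y'$ has two
steps, with quotients $\gr_{i-1}$ and $\gr_i$. Its spectral sequence
thus reduces to short exact sequences
$$
0 \longrightarrow H'_n \longrightarrow H_n \longrightarrow H''_n
\longrightarrow 0, \qquad H'_n=H_n(E^{n-i+1}), \quad
H''_n=H_n(E^{n-i}),
$$
and the target of $\bar\psi$ has the two homology groups $H''_{i+j}$
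and $H'_{i+j-1}$. Now apply \eqref{star.eq}. The map $e:H_{i+j+1} \to
H_{i+j}$ vanishes on $H'$ and is bijective on $H''$, so $eH_{i+j+1}$
projects isomorphically onto $H''_{i+j}$. The map $e:H_{i+j} \to
H_{i+j-1}$ is bijective on $H'$ and vanishes on $H''$, so
$eH_{i+j}=H'_{i+j-1}$. Composed with $\psi$, these two isomorphisms
are the maps that $\bar\psi$ induces on homology.
\end{proof}

\section{DG categories.}\label{dg.sec}

\subsection{The setup.}

A DG functor is a {\em derived Morita equivalence} if it induces an
equivalence of derived categories of modules. A sequence of DG
functors $A' \to A \to A''$ is a {\em localization sequence} if
extension of scalars embeds the derived category of $A'$ fully
faithfully into that of $A$ and identifies the quotient with that of
$A''$. In this case, the composition lands in the full subcategory
$A^0 \subset A''$ of objects whose identity is a boundary, and we get
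a strictly commutative square
\begin{equation}\label{loc.sq}
\begin{CD}
A' @>>> A\\
@VVV @VVV\\
A^0 @>>> A''.
\end{CD}
\end{equation}
The category $A^0$ is derived Morita-equivalent to the empty one. We
use the following theorem of Keller on Hochschild homology
(\cite[Theorem 2.4]{ke1}, \cite[Theorem 5.2]{ke2}): {\em the functor
$CH$ sends derived Morita equivalences to quasiisomorphisms, and the
squares \eqref{loc.sq} to acyclic squares.}

A DG category $A$ is {\em smooth} if its diagonal bimodule is compact
in the derived category of bimodules. It is {\em compactly generated}
if the embedding of some full subcategory with finitely many objects
is a derived Morita equivalence. In the cohomological terminology of
\cite{ka1}, $A$ is {\em bounded from above} if for all objects
$\alpha$, $\alpha'$ and every $k$-module $M$, we have
$H_i(A(\alpha,\alpha') \otimes_k M)=0$ for $i \ll 0$. It is {\em
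bounded from below} if this holds for $i \gg 0$, and {\em bounded} if
both conditions hold.

For a complex $C$, let $C^t$ be the cone of $C \to C \otimes \Q$
shifted by $-1$. Then $C^t$ is acyclic if and only if every prime
acts invertibly on $H(C)$, and $C^t \to C$ is a quasiisomorphism if
and only if $H(C)$ is torsion. Denote by $\bHP^t(A)$ the homology of
$\bCP(A)^t$. By Lemma~\ref{tors.le}, $\bHP^t(A)=\bHP(A)$ if $k$ is
admissible.

\subsection{Statements.}\label{stat.subs}

In all the statements, $k$ is an arbitrary commutative ring unless
indicated otherwise.

\begin{theorem}\label{morita.thm}
The functor $\bHP^t$ sends derived Morita equivalences of small DG
categories to isomorphisms, and a localization sequence $A' \to A \to
A''$ induces a long exact sequence
$$
\dots \to \bHP^t_i(A') \to \bHP^t_i(A) \to \bHP^t_i(A'') \to
\bHP^t_{i-1}(A') \to \dots
$$
If $k$ is admissible, both statements hold for $\bHP$.
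\end{theorem}

\begin{theorem}\label{comp.thm}
Let $A$ be a DG algebra, or more generally, a DG category with
finitely many objects.
\begin{enumerate}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}
\item If $A$ is bounded from above, then $r:hp(A) \to \bHP^f(A)$ is
  bijective.
\item If $A$ is bounded from below, then $l:hp(A) \to HP^f(A)$ is
  bijective.
\item If $A_i=0$ for $i<0$, then $R:\bHP^f(A) \to \bHP(A)$ is
  bijective.
\item If $A$ is smooth, then there are long exact sequences
$$
\begin{gathered}
\dots \to HP^f_i(A) \xrightarrow{\ L\ } HP_i(A) \to HP_i(A) \otimes \Q
\to \dots,\\
\dots \to \bHP^f_i(A) \xrightarrow{\ R\ } \bHP_i(A) \to \bHP_i(A)
\otimes \Q \to \dots
\end{gathered}
$$
  In particular, $R$ is then bijective if $k$ is admissible.
\end{enumerate}
\end{theorem}

\begin{corr}\label{comp.corr}
Let $A$ be a small smooth compactly generated DG category. If $A$ is
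bounded from above, then $hp(A) \cong \bHP^t(A)$. If $A$ is bounded
from below, then there is a long exact sequence
$$
\dots \to hp_i(A) \to HP_i(A) \to HP_i(A) \otimes \Q \to \dots
$$
If $A$ is bounded and $k \otimes \Q=0$, then the natural maps give
isomorphisms $HP(A) \cong hp(A) \cong \bHP(A)$.
\end{corr}

\begin{theorem}\label{conj.thm}
Assume that $k$ is annihilated by an odd prime, and let $HH^{(1)}(A)$
be the homology of $CH(A)^{(1)}$. For every small DG category $A$,
the complex $\bCP(A)$ has a functorial convergent filtration whose
spectral sequence reads
$$
HH^{(1)}(A)((u^{-1})) \Rightarrow \bHP(A).
$$
\end{theorem}

\subsection{Proofs.}

Theorem~\ref{conj.thm} is a restatement of
Proposition~\ref{conj.prop}.

\begin{proof}[Proof of Theorem~\ref{morita.thm}]
Take a commutative square of DG categories that $CH$ sends to an
acyclic square. By Keller's theorem, it suffices to show that
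$\bCP^t$ also sends it to an acyclic square (a single functor is a
square with two empty corners). For a $k$-module $M$, let $C(M)$ be
the total complex of the square obtained by applying $\cPer(CH(-)
\otimes_k M)$. Since the terms of $CH$ are flat, $C(M)$ is an exact
functor of $M$.

Assume that $pM=0$ for a prime $p$. The length filtration shows that
the complexes $CH(-)$ are $h$-projective. So the total complex of
their square is contractible, and it stays acyclic after tensoring
with $M^F$. By Lemmas~\ref{car.le} and \ref{sq.le}, the square formed
by the complexes $\Y$ is acyclic. By Proposition~\ref{sub.prop}, its
total complex is quasiisomorphic to $C(M) \oplus C(M)[-1]$. Hence
$C(M)$ is acyclic.

Applying this to the kernel and the cokernel of $p:k \to k$, we see
that every prime $p$ acts invertibly on the homology of $C(k)$. Thus
$C(k)^t$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp.thm}]
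In (iii), $CH(A)$ vanishes in negative degrees, so both complexes are
equal to $cp(A)$. For (i) and (ii), put $M=A[1]$, a bimodule over
$k_S$. By \eqref{gr.eq}, it suffices to compare the expansions of
$K(T_n(M))$ for each $n$.

In (i), $M$ is $h$-projective and has no homology in degrees $\ll 0$.
So it is homotopy equivalent to a complex $M'$ that vanishes in
degrees $\ll 0$. By Lemma~\ref{hmo.le} we may replace $M$ with $M'$,
and then $\per=\cPer$.

Over a field, (ii) is proved in the same way. In general, there is an
integer $m$ such that the tensor product of $M$ with any $k$-module
has no homology above degree $m$; otherwise a direct sum of modules
would violate the assumption. Then $M_m/dM_{m+1}$ has no higher
$\operatorname{Tor}$ groups, so it is flat, and so is $dM_{m+1}$. Put
$$
M''=(\dots \to M_{m+2} \to M_{m+1} \to dM_{m+1} \to 0), \qquad
M'=M/M''.
$$
An acyclic complex of flat modules that vanishes in degrees $\ll 0$
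is a filtered colimit of contractible complexes (see \cite[Section
7]{ch}), and this applies to $M''$. Let $G$ be the kernel of $T_n(M'
\oplus M'') \to T_n(M')$. Then $G$ is acyclic, and $\per K(G)$ is
acyclic by Lemma~\ref{hmo.le}, since $\per K(T_n(-))$ commutes with
filtered colimits. The kernel of $T_n(M) \to T_n(M')$ has a finite
filtration by the number of factors in $M''$, and by flatness, the
associated graded complex is $G$. So $T_n(M) \to T_n(M')$ induces
quasiisomorphisms on both $\Per K$ and $\per K$. For $M'$, these two
expansions coincide.

For (iv), view $A$ as an algebra with finitely many idempotents. Then
$\wA \cong A \times k^S$, so $\wA$ is smooth. The $h$-projective
bimodule $P$ is therefore compact. It is the union of the
subbimodules $P_{(c)}$ with at most $c$ letters in the brackets.
Hence for some $c$, there is a chain map of bimodules $f:P \to
P_{(c)} \subset P$ and a homotopy $g$ with $[d,g]=\id-f$. Replace $g$
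with
$$
h=(\eta g \otimes \id)\delta+\mu(f \otimes \id)\delta.
$$
This operator adds at most $c+1$ letters to the brackets, and
\eqref{mu.eq} gives
$$
[d,h]=\bigl((\eta-\eta f) \otimes \id+\eta f \otimes \id
-f \otimes \eta\bigr)\delta=\id-f.
$$
By Lemma~\ref{hmo.le}, $T_n(f)$ acts as the identity on the homology
of all five expansions of $K(T_n(P))$. But its image consists of
words of length at most $n(c+1)$, so it maps $\Per$ and $\cPer$ into
their restricted versions. It is thus inverse, on homology, to the
inclusions of the restricted expansions. These inclusions are then
quasiisomorphisms for the summand $K(Z^n)$ as well, and by
Proposition~\ref{sub.prop}, for $CH(A)/n$.

Since $n$ is arbitrary, the cones of $CP^f(A) \to CP(A)$ and
$\bCP^f(A) \to \bCP(A)$ have $\Q$-vector spaces as homology, and so
they do not change under $-\otimes\Q$. By Lemma~\ref{tors.le}, they
are quasiisomorphic to $CP(A) \otimes \Q$ and $\bCP(A) \otimes \Q$.
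\end{proof}

\begin{proof}[Proof of Corollary~\ref{comp.corr}]
Since $hp(A)$ is torsion, the first two claims say that the maps from
$cp(A)^t$ to $\bCP(A)^t$ and to $CP(A)^t$, respectively, are
quasiisomorphisms. The category $A$ is the filtered union of full
subcategories with finitely many objects whose embeddings are derived
Morita equivalences. These are smooth and inherit the boundedness
assumption, so Theorem~\ref{comp.thm} proves the claims for them. The
functor $cp$ commutes with the union, while $\bCP^t$ and $CP^t$ are
derived Morita-invariant. The last claim follows from the first two.
\end{proof}

\subsection{A counterexample.}

We finish by showing that the admissibility assumption above cannot
be weakened.

\begin{prop}\label{ex.prop}
Let $A=k\langle a,b\rangle$ be the free DG algebra with $\deg a=-1$
and $da=b$. If $k$ is not admissible, then $\bHP(A)$ is not torsion.
\end{prop}

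The augmentation ideal $I \subset A$ is contractible, so the unit $k
\to A$ is a quasiisomorphism, and $A$ is smooth and bounded. On the
other hand, $\bHP(k)=hp(k)$ and $\bHP^f(A)$ are torsion. So over a
ring that is not admissible, $\bHP$ is not Morita-invariant, it has
no long exact sequence for $k \to A \to 0$, and $R$ need not be
bijective for a smooth algebra.

\begin{proof}
Suppose that a positive integer $c$ lies in $nk$ for all $n \geq 1$.
Then $c=c^2\lambda$ for some $\lambda \in k$, and the idempotent
$c\lambda$ splits $k$ into $k/ck$ and a $\Q$-algebra. As $k$ is not
admissible, no such $c$ exists, and we can choose distinct positive
integers $n_1,n_2,\dots$ with $(j!)^2 \notin n_jk$.

The unital algebra $\widetilde{I}=A$ is a retract of $\wA$, so the
mixed complex $CH(I)$ is a retract of $CH(A)$. It therefore suffices
to treat $I$. We have $CH(I)=\bigoplus_{n \geq 1}X(n)$, where $X(n)$
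is the part of total degree $n$ in the generators. Each $X(n)$ is
bounded, and it is acyclic by \eqref{gr.eq}. So $\per X(n)=\cPer
X(n)$ is acyclic.

All weights in $X(n)$ are non-positive. The quotient of weight $0$ is
$K(k)$ for the trivial action of $\Z/n\Z$, with generator
$x_n=1[a|\dots|a]$. The quotient of weight $-i<0$ in $\per X(n)$ is a
sum of Tate complexes of modules spanned by words of weight $-i$ in
the monomials of $I$. The group of rotations fixing such a word has
order dividing $i$. By Shapiro's lemma, the homology of this quotient
is annihilated by $i$.

Start with $x_{n_j}$, and for $i=1,\dots,j$ in turn, multiply by $i$
and add a term of weight $-i$ that removes the part of weight $-i$ of
the differential. We obtain $y_j \in \per X(n_j)$ of degree $0$ whose
part of weight $0$ is $j!\,x_{n_j}$, and such that $Dy_j$ has weight
less than $-j$. The series $z=\sum_j Dy_j$ converges to a cycle in
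$\bCP(I)$.

Assume that $cz=Dy$ for a positive integer $c$, and let $y(n)$ be the
component of $y$ in $\per X(n)$. The part of $y$ of weight $0$ lies
in the coefficient of $u^0$, so it is a finite sum. Hence for some $j
\geq c$, $y(n_j)$ has no part of weight $0$. The element
$cy_j-y(n_j)$ is a cycle in $\per X(n_j)$, thus a boundary. Its part
of weight $0$, namely $c\,j!\,x_{n_j}$, is then a boundary in $\per
K(k)$. This means that $c\,j! \in n_jk$. Since $c$ divides $j!$, this
contradicts the choice of $n_j$.
\end{proof}

\begin{thebibliography}{PVV}

\bibitem[B]{bh} B. Bhatt, {\em $p$-adic derived de Rham cohomology},
arXiv:1204.6560.

\bibitem[C]{chen} Z. Chen, {\em On operadic open-closed maps in
characteristic $p$}, arXiv:2402.06183.

\bibitem[CH]{ch} L.W. Christensen and H. Holm, {\em The direct limit
closure of perfect complexes}, J. Pure Appl. Algebra {\bf 219}
(2015); arXiv:1301.0731.

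\bibitem[D]{de} P. Deligne, {\em Th\'eorie de Hodge, II},
Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem[Ka1]{ka1} D. Kaledin, {\em Co-periodic cyclic homology},
arXiv:1509.08784.

\bibitem[Ka2]{ka2} D. Kaledin, {\em Spectral sequences for cyclic
homology}, arXiv:1601.00637.

\bibitem[Ke1]{ke1} B. Keller, {\em On the cyclic homology of exact
categories}, J. Pure Appl. Algebra {\bf 136} (1999), 1--56.

\bibitem[Ke2]{ke2} B. Keller, {\em On differential graded
categories}, in: International Congress of Mathematicians, Vol. II,
Eur. Math. Soc., Z\"urich, 2006, 151--190.

\bibitem[M]{mao} Z. Mao, {\em Equivariant aspects of de-completing
cyclic homology}, arXiv:2410.05994.

\bibitem[PVV]{pvv} A. Petrov, D. Vaintrob and V. Vologodsky, {\em The
Gauss--Manin connection on the periodic cyclic homology}, Selecta
Math. (N.S.) {\bf 24} (2018), 531--561.

\end{thebibliography}

\end{document}
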